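\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mf}{\ensuremath{\mathbf{MF}}}
\newcommand{\mtt}{\ensuremath{\mathbf{mTT}}}
\newcommand{\emtt}{\ensuremath{\mathbf{emTT}}}
\newcommand{\emttc}{\ensuremath{\mathbf{emTT}^c}}
\newcommand{\emttp}{\ensuremath{\mathbf{emTT}^+}}
\newcommand{\mtti}{\ensuremath{\mathbf{mTT}_{\mathsf{imp}}}}
\newcommand{\emtti}{\ensuremath{\mathbf{emTT}_{\mathsf{imp}}}}
\newcommand{\emttci}{\ensuremath{\mathbf{emTT}^c_{\mathsf{imp}}}}
\newcommand{\emttpi}{\ensuremath{\mathbf{emTT}^+_{\mathsf{imp}}}}
\newcommand{\cc}{\ensuremath{\mathbf{CC}_{\mathsf{ML}}}}
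\newcommand{\ccc}{\ensuremath{\mathbf{CC}^c_{\mathsf{ML}}}}
\newcommand{\LL}{\ensuremath{\mathcal{L}}}
\newcommand{\Pone}{\mathcal{P}(1)}
\newcommand{\Props}{\mathsf{Prop_s}}
\newcommand{\Nz}{\mathsf{N_0}}
\newcommand{\No}{\mathsf{N_1}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Dc}{\mathsf{Dc}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\code}[1]{\lceil #1 \rceil}

\title{The Minimalist Foundation and its classical version: \\
equiconsistency by a single translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Minimalist Foundation \mf\ is a predicative type theory with an intensional level \mtt\ and an extensional level \emtt. Maietti and Sabelli proved that both levels are equiconsistent with \emttc, the extension of \emtt\ by excluded middle. Their proof combines a setoid model, an elimination of propositional extensionality and a double-negation translation. The first two steps rely on canonical isomorphisms.

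We replace these three steps by one translation, defined by recursion on the syntax. It sends each dependent type to a simple type equipped with a partial equivalence relation, given by a negative formula, and it lands in a fragment shared by the two levels. No isomorphisms occur, and no earlier interpretation is assumed.

The same translation shows that the Calculus of Constructions with basic inductive types is equiconsistent with its extensional and classical versions.
\end{abstract}

\section{Introduction}

This paper concerns the meta-mathematics of constructive foundations, and specifically the effect of classical logic on their consistency strength.

Several predicative foundations, among them constructive set theory and Martin-L\"of's type theory, become impredicative once excluded middle is assumed. The Minimalist Foundation \mf\ behaves differently. It was proposed by Maietti and Sambin \cite{mtt} as a common ground for constructive and classical mathematics, and Maietti \cite{m09} formalized it as a pair of dependent type theories, the intensional \mtt\ and the extensional \emtt. Maietti and Sabelli \cite{MS} proved that \mtt, \emtt\ and the classical extension \emttc\ are equiconsistent, and deduced that \mf\ is compatible with Weyl's classical predicativism.

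The only proof we know of, given in \cite{MS} and in the thesis \cite{sabelli}, has three substantial components. First, \emtt\ is interpreted in \mtt\ by the setoid model of \cite{m09}, where equal types become canonically isomorphic setoids. Second, \mtt\ is embedded in \emtt\ with propositional extensionality, and this rule is eliminated by means of another family of canonical isomorphisms. These must be shown to be unique and closed under substitution, inverse and composition, after which expressions are interpreted as equivalence classes. Third, \emttc\ is interpreted in \emtt\ by a double-negation translation, for which the equality of every type constructor must be characterized and shown to be stable.

Our aim is to prove the same theorem with one translation in place of these three. The starting point is that in \mf\ a term can enter a type only through a proposition. If we erase the propositions from a type $A$, we are left with a closed simple type $|A|$, and what was erased can be recorded in a partial equivalence relation on $|A|$. Equal types then have literally the same carrier, so nothing has to be transported between them, and propositional extensionality holds at no cost. We write the relations as negative formulas, so classical logic holds as well. Finally, the construction uses only what \mtt\ and \emtt\ have in common. It therefore interprets, in either level, a theory \emttp\ that contains all three theories, and their equiconsistency follows at once.

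The ingredients are known. Eliminating extensionality by relations defined along the type structure goes back to Gandy \cite{gandy}, and Jacobs and Melham \cite{JM} translated dependent types into simple ones. The closest precedents are Hofmann's model of quotient types over the Calculus of Constructions \cite{hofmann}, which uses partial equivalence relations on non-dependent carriers, and the translation of dependently typed higher-order logic by Rothgang, Rabe and Benzm\"uller \cite{RRB}, extended to quotients in \cite{RR}. Our clauses for products, quantifiers and equality are those of \cite{RRB}. The negative reading of the logic is due to G\"odel and Gentzen (see \cite{TvD}), and the renaming in Proposition~\ref{rename} is taken from \cite{MS}. What we add is the observation that this method works predicatively, inside both levels of \mf, and absorbs the double-negation translation. The proof below assumes only the rules of the theories involved.

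After recalling these rules, we prove the theorem in Section~\ref{main}. In Section~\ref{imp} we apply the same argument to the Calculus of Constructions, which recovers the impredicative equiconsistency result of \cite{MS}.

\section{The two levels of the Minimalist Foundation}

The rules of \mf\ are listed in \cite{m09}. We summarize them here, since our proof runs through them.

Each level has four kinds of types: small propositions ($prop_s$), propositions ($prop$), sets ($set$) and collections ($col$). A small proposition is both a proposition and a set, and every type is a collection. Sets are closed under $\Nz$, $\No$, $\Sigma$, $\Pi$, $+$ and $\List$, and collections under $\Sigma$. These constructors have Martin-L\"of's introduction, elimination and $\beta$-rules, and the inductive ones eliminate toward all collections. Propositions are generated by $\bot,\wedge,\vee,\Rightarrow,\forall,\exists$ and equality. They obey intuitionistic logic and eliminate only toward propositions. Smallness is preserved by the connectives and by quantification over sets, and equality on a set is small. The structural rules govern contexts, variables, weakening, substitution (including that of equal terms) and conversion, and make judgemental equality an equivalence.

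In \mtt, propositions have explicit proof-terms, equality is the intensional $\mathsf{Id}$, and the $\xi$-rule is absent. There is a collection $\Props$, and there are function collections $A\to\Props$ for $A$ a set. As in \cite{MS}, each small proposition $\varphi$ has a code $\widehat\varphi\in\Props$, and each $c\in\Props$ has a decoding $\T(c)\;prop_s$. Both operations respect judgemental equality, and
\[
\T(\widehat\varphi)=\varphi\;prop_s, \qquad \widehat{\T(c)}=c\in\Props .
\]

In \emtt, every constructor has a congruence rule, and functions satisfy the $\eta$-rule. Any two proofs of a proposition are equal (\textsf{prop-mono}), and an inhabited proposition is inhabited by $\true$ (\textsf{prop-true}). Equality is extensional: one can pass from $\true\in\Eq(A,a,b)$ to $a=b\in A$ and back. This makes the $\eta$-rules of the inductive constructors derivable. There are two further constructors.
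\begin{itemize}
\item In place of $\Props$ there is a collection $\Pone$, with an element $[\varphi]$ for each small $\varphi$. One can pass from $\true\in\varphi\Leftrightarrow\psi$ to $[\varphi]=[\psi]\in\Pone$ and back. Equality on $\Pone$ is small, and $U=[\Dc(U)]\in\Pone$, where $\Dc(U):\equiv\Eq(\Pone,U,[\top])$. It follows that $\Dc([\varphi])\Leftrightarrow\varphi$. The function collections $A\to\Pone$, for $A$ a set, have the rules of $\Pi$, and we treat them as products.

\item A set $A$ and a small equivalence relation $R\;[x\in A,y\in A]$ have a quotient set $A/R$, with elements $[a]$ for $a\in A$. One can pass from $\true\in R[a/x,b/y]$ to $[a]=[b]\in A/R$ and back. Given $M\;col\;[z\in A/R]$ and $m\in M[[x]/z]\;[x\in A]$ such that
\begin{equation}\label{resp}
m=m[y/x]\in M[[x]/z]\;\;[x\in A,\,y\in A,\,w\in R],
\end{equation}
there is a term $\El_Q(p,(x).m)\in M[p/z]$ for each $p\in A/R$, and $\El_Q([a],(x).m)=m[a/x]$.
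\end{itemize}
The classical version \emttc\ adds to \emtt\ the rule \textsf{LEM}, which yields $\true\in\varphi\vee\neg\varphi$ for every proposition $\varphi$. A theory is \emph{inconsistent} if $\bot$ has a closed proof in it.

\subsection{Notation}

We write $\equiv$ for syntactic identity up to renaming of bound variables, $f(a)$ for application, $\star$ for the element of $\No$, and $\pi_1,\pi_2$ for the projections. As usual, $\neg\varphi$ is $\varphi\Rightarrow\bot$ and $\top$ is $\neg\bot$. The word $type$ stands for any of the four kinds. Pre-terms carry type annotations, which we do not display.

As is customary \cite{ML84}, we leave unwritten the premises stating that the context of a rule and its schematic types and terms are well formed. They are part of the rule, and induction hypotheses apply to them. For example, the rule passing from $\true\in\Eq(A,a,b)$ to $a=b\in A$ in a context $\Gamma$ also has the premises $\Gamma\;ctx$, $A\;col$, $a\in A$ and $b\in A$.

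A \emph{partial equivalence relation}, or PER, is a symmetric and transitive relation. If $P$ is a PER, then $P(u,v)$ implies $P(u,u)$ and $P(v,v)$. For relations $P$ and $Q$ on the same type, $P\Leftrightarrow Q$ means pointwise equivalence.

\section{Equiconsistency of \mtt, \emtt\ and \emttc}\label{main}

We place the three theories inside a single one, and then interpret that theory in each of the two levels.

\subsection{Interpreting \mtt\ into \emttp}

Let \emttp\ be \emttc\ together with the following rule, for both $prop$ and $prop_s$.
\[
\textsf{propext}\;\;\frac{\true\in\varphi\Leftrightarrow\psi}{\varphi=\psi}
\]
It contains \emtt\ and \emttc\ by definition, and it contains \mtt\ up to a renaming.

\begin{proposition}\label{rename}
There is an interpretation of \mtt\ into \emttp\ which fixes $\bot$.
\end{proposition}
\begin{proof}
Replace $\mathsf{Id}$, $\Props$, $\widehat\varphi$, $\T(c)$ by $\Eq$, $\Pone$, $[\varphi]$, $\Dc(c)$, and replace by $\true$ every term headed by an introduction or elimination constructor of a proposition. This commutes with substitution. The structural rules and the rules for sets, sums and function collections become rules of \emtt. The introduction and elimination rules of the logic follow from those of \emtt\ by \textsf{prop-true}; for the elimination of $\mathsf{Id}$, pass to a judgemental equality and convert. Equations between proof-terms follow from \textsf{prop-mono}. The equation $\widehat{\T(c)}=c$ becomes $[\Dc(c)]=c$, and coding and decoding still respect equality. Finally, $\T(\widehat\varphi)=\varphi$ follows from $\Dc([\varphi])\Leftrightarrow\varphi$ by \textsf{propext}.
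\end{proof}

\subsection{What the two levels have in common}

From now on \LL\ is either \mtt\ or \emtt. In the first case, $\Omega$, $\code{\theta}$ and $\T(c)$ stand for $\Props$, $\widehat\theta$ and $\T(c)$. In the second, they stand for $\Pone$, $[\theta]$ and $\Dc(c)$. We use only the following features of \LL.
\begin{enumerate}
\item[(L1)] The non-dependent types $\Nz$, $\No$, $\times$, $+$, $\List$, $\to$ and $\Omega$, formed as allowed by their kinds, with their term constructors and $\beta$-rules. Since elimination is toward all collections, we may define terms of any of these types by recursion, and prove any proposition by induction or by cases.
\item[(L2)] Intuitionistic logic, and the equivalence of $\theta[a/z]$ with $\theta[b/z]$ whenever $a$ and $b$ are judgementally equal.
\item[(L3)] For $\theta$ small, $\code\theta\in\Omega$ and $\T(\code\theta)\Leftrightarrow\theta$. For $c\in\Omega$, the proposition $\T(c)$ is small.
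\end{enumerate}

Put $\Ho(c):\equiv\neg\neg\T(c)$. A proposition of \LL\ is \emph{negative} if it is built from $\bot$ and propositions $\Ho(c)$ by $\wedge$, $\Rightarrow$ and $\forall$.

\begin{lemma}\label{neg}
Negative propositions obey classical logic in \LL, provided that $\theta\vee\chi$ is read as $\neg(\neg\theta\wedge\neg\chi)$ and $\exists$ as $\neg\forall\neg$. If $\theta$ is small and negative, then $\Ho(\code\theta)\Leftrightarrow\theta$.
\end{lemma}
\begin{proof}
The implication $\neg\neg\theta\Rightarrow\theta$ holds for $\bot$ and $\Ho(c)$, and it is preserved by $\wedge$, $\Rightarrow$ and $\forall$. So it holds for all negative $\theta$, and with (L3) this gives the last claim. Under the stated reading, excluded middle and the introduction rules for $\vee$ and $\exists$ are intuitionistically valid. The premises of their elimination rules yield the double negation of the conclusion, and hence the conclusion.
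\end{proof}

\subsection{Interpreting \emttp\ into either level}

We assign to each pre-type $A$ a closed type $|A|$, its \emph{carrier}, and a formula $A^*(u,v)$ in two fresh variables $u,v\in|A|$. We assign to each pre-proposition $\varphi$ a formula $\varphi^*$, and to each pre-term $a$ a term $a^*$. The intention is that $A^*(u,v)$ says ``$u$ and $v$ represent the same element of $A$''.

\begin{definition}[Translation]\label{translation}
The following clauses form a simultaneous recursion on the pre-syntax of \emttp. Auxiliary bound variables are chosen fresh.

\medskip\noindent\textit{Types.} In the first row, $\varphi$ is any pre-proposition.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
C & |C| & C^*(u,v)\\ \hline
\varphi & \No & \varphi^*\\
\Nz & \Nz & \bot\\
\No & \No & \top\\
\Pone & \Omega & \Ho(u)\Leftrightarrow\Ho(v)\\
(\Sigma x\in A)B & |A|\times|B| & A^*(\pi_1u,\pi_1v)\wedge B^*[\pi_1u/x](\pi_2u,\pi_2v)\\
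(\Pi x\in A)B & |A|\to|B| & (\forall s,t\in|A|)\big(A^*(s,t)\Rightarrow B^*[s/x](u(s),v(t))\big)\\
A/R & |A| & A^*(u,u)\wedge A^*(v,v)\wedge R^*[u/x,v/y]\\
A+B & |A|+|B| & \Ho\big(\El_+(u,(s).e_1,(s).e_2)\big)\\
\List(A) & \List(|A|) & \Ho\big(\El_{\List}(u,e_3,(l,s,h).e_4)(v)\big)
\end{array}
\]
The last two rows say ``same constructor and related components''. They use recursion into $\Omega$ and into $\List(|A|)\to\Omega$, with
\begin{align*}
e_1&:\equiv\El_+(v,(t).\code{A^*(s,t)},(t).\code\bot),\\
e_2&:\equiv\El_+(v,(t).\code\bot,(t).\code{B^*(s,t)}),\\
e_3&:\equiv(\lambda w)\El_{\List}(w,\code\top,(k,t,i).\code\bot),\\
e_4&:\equiv(\lambda w)\El_{\List}(w,\code\bot,(k,t,i).\code{\Ho(h(k))\wedge A^*(s,t)}).
\end{align*}

\noindent\textit{Propositions.} The translation commutes with $\bot$, $\wedge$ and $\Rightarrow$, and
\begin{align*}
(\varphi\vee\psi)^*&:\equiv\neg(\neg\varphi^*\wedge\neg\psi^*),\\
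((\forall x\in A)\varphi)^*&:\equiv(\forall x\in|A|)(A^*(x,x)\Rightarrow\varphi^*),\\
((\exists x\in A)\varphi)^*&:\equiv\neg(\forall x\in|A|)\neg(A^*(x,x)\wedge\varphi^*),\\
\Eq(A,a,b)^*&:\equiv A^*(a^*,b^*).
\end{align*}

\noindent\textit{Terms.} The translation fixes variables and commutes with the term constructors, replacing each annotation by its carrier, with four exceptions:
\[
\true^*:\equiv\star,\qquad
[\varphi]^*:\equiv\code{\varphi^*},\qquad
[a]^*:\equiv a^*,\qquad
\El_Q(p,(x).m)^*:\equiv m^*[p^*/x].
\]

\noindent\textit{Contexts.} The context $|\Gamma|$ is obtained by replacing each type in $\Gamma$ by its carrier.
\end{definition}

All the formulas $A^*(u,v)$ and $\varphi^*$ are visibly negative.

\begin{lemma}[Substitution]\label{sub}
We have $|A[a/x]|\equiv|A|$, and $(e[a/x])^*\equiv e^*[a^*/x]$ for every expression $e$.
\end{lemma}
\begin{proof}
Carriers do not depend on terms. The second claim is an induction on $e$.
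\end{proof}

\begin{lemma}[Typing]\label{typing}
For judgements derivable in \emttp\ in a context $\Gamma$, the following hold in \LL\ in the context $|\Gamma|$.
\begin{enumerate}
\item If $A\;type$, then $|A|$ is a collection and $A^*(u,v)$ is a proposition for $u,v\in|A|$. If $A$ is a set or a small proposition, then $|A|$ is a set and $A^*(u,v)$ is small.
\item If $A=B\;type$, then point 1 holds for both sides, and $|A|\equiv|B|$.
\item If $a\in A$, then $a^*\in|A|$. If $a=b\in A$, then $a^*,b^*\in|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on derivations. Every rule for type equality preserves carriers; for \textsf{propext}, both are $\No$. Hence conversion is trivial. By Lemma~\ref{sub}, the typing rules for $\Nz,\No,\Sigma,\Pi,+,\List$ become their non-dependent instances. Those for quotients become the identity and a substitution, and those for $\true$ become $\star\in\No$.

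As for size, the quantifiers introduced in translating a set or a small proposition range over carriers of sets. The relation of $\Pone$ is small, which covers the smallness of its equality. The domain of a product is a set, so $|A|\to|B|$ can be formed. Finally, $\code{-}$ is applied only to small formulas, because the arguments of $+$ and $\List$ are sets and the argument of $[\varphi]$ is small.
\end{proof}

By the $\beta$-rules and Lemma~\ref{neg}, the relations of sums and lists satisfy
\begin{equation}\label{cases}
\begin{aligned}
(A+B)^*(\mathsf{inl}(s),\mathsf{inl}(t))&\Leftrightarrow A^*(s,t),\\
(A+B)^*(\mathsf{inr}(s),\mathsf{inr}(t))&\Leftrightarrow B^*(s,t),\\
\List(A)^*(\epsilon,\epsilon)&\Leftrightarrow\top,\\
\List(A)^*(\cons(l,s),\cons(k,t))&\Leftrightarrow\List(A)^*(l,k)\wedge A^*(s,t),
\end{aligned}
\end{equation}
and they are false on arguments with different constructors. We use nothing else about them.

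Let $\Gamma$ be $x_1\in A_1,\dots,x_n\in A_n$. An \emph{environment} is a list $\rho=(r_1,\dots,r_n)$ with $r_i\in|A_i|$. We write $A_\rho$, $\varphi_\rho$, $a_\rho$ for the result of substituting $\rho$ for the variables in $A^*$, $\varphi^*$, $a^*$. In this notation Lemma~\ref{sub} reads $e[a/x]_\rho\equiv e_{\rho,a_\rho}$, and we use it without further mention. For a second environment $\sigma=(s_1,\dots,s_n)$, put
\[
\rho\sim\sigma\;:\equiv\;(A_1)_\rho(r_1,s_1)\wedge\dots\wedge(A_n)_\rho(r_n,s_n).
\]

\begin{definition}
Consider a judgement in the context $\Gamma$ whose translation is well typed as in Lemma~\ref{typing}.
\begin{itemize}
\item $A=B\;type$ is \emph{valid} if \LL\ proves that, for all $\rho\sim\sigma$, the relation $A_\rho$ is a PER and $A_\rho\Leftrightarrow B_\sigma$.
\item $a=b\in A$ is \emph{valid} if \LL\ proves $A_\rho(a_\rho,b_\sigma)$ for all $\rho\sim\sigma$.
\end{itemize}
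The judgements $A\;type$ and $a\in A$ are valid if $A=A\;type$ and $a=a\in A$ are, respectively. A context is valid if each of its types is valid over the preceding ones.
\end{definition}

From here on, arguments about environments take place inside \LL. The next lemma shows that an equation between valid expressions can be tested in a single environment.

\begin{lemma}\label{diag}
If $\Gamma$ is valid, then $\sim$ is a PER. Moreover, suppose that $A\;type$, $B\;type$, $a\in A$ and $b\in A$ are valid over $\Gamma$. Then:
\begin{enumerate}
\item if $|A|\equiv|B|$, then $A=B\;type$ is valid iff $A_\rho\Leftrightarrow B_\rho$ for all $\rho\sim\rho$;
\item $a=b\in A$ is valid iff $A_\rho(a_\rho,b_\rho)$ for all $\rho\sim\rho$;
\item for a proposition $\varphi$, the judgement $\true\in\varphi$ is valid iff $\varphi_\rho$ for all $\rho\sim\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is an induction on $\Gamma$. In $\Gamma,x\in C$, the formula $(\rho,u)\sim(\sigma,v)$ says that $\rho\sim\sigma$ and $C_\rho(u,v)$. Since $C_\rho$ is a PER equivalent to $C_\sigma$, symmetry and transitivity pass to the longer context.

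In the three points, one direction is the case $\sigma=\rho$. For the other, $\rho\sim\sigma$ implies $\rho\sim\rho$. This proves point 3. For point 1 we add $B_\rho\Leftrightarrow B_\sigma$, and for point 2 we add $A_\rho(b_\rho,b_\sigma)$ and use transitivity.
\end{proof}

\begin{theorem}[Validity]\label{validity}
Every judgement derivable in \emttp\ is valid.
\end{theorem}
\begin{proof}
By induction on derivations. Fix $\rho\sim\sigma$ in the context of the conclusion. A formation, introduction or elimination rule is the case of the corresponding congruence rule in which the two sides coincide, so we check them together.

\medskip\noindent\textit{Structural rules.}
Context formation, variables, weakening and the inclusions between kinds hold by definition. Reflexivity, symmetry, transitivity and conversion follow from Lemma~\ref{diag}. For substitution, a valid $a=b\in A$ gives $(\rho,a_\rho)\sim(\sigma,b_\sigma)$. Instantiating a valid judgement over $x\in A$ at this pair gives the substituted judgement. Variables declared after $x$ are carried along unchanged.

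\medskip\noindent\textit{Types and propositions.}
We first check that each relation is a PER. This is clear for $\Nz$, $\No$, $\Pone$ and propositions. For a valid family $B$ over $A$, whenever $A_\rho(s,t)$ holds, $B_{\rho,s}$ and $B_{\rho,t}$ are equivalent PERs. This settles $\Sigma$. For $\Pi$, let $u$ be related to $v$, and let $A_\rho(s,t)$. From $A_\rho(t,s)$ we get $B_{\rho,t}(u(t),v(s))$, hence $B_{\rho,s}(v(s),u(t))$, which is symmetry. If moreover $v$ is related to $w$, then $B_{\rho,s}(u(s),v(s))$ and $B_{\rho,s}(v(s),w(t))$ give transitivity. For $A/R$ we use the valid premises stating that $R$ is symmetric and transitive. For $+$ and $\List$ we use \eqref{cases}, by induction on the first argument and cases on the others.

Next we check that equal components give equivalent relations. Let $A=A'$ and $B=B'\;[x\in A]$ be valid. Then $A_\rho\Leftrightarrow A'_\sigma$, and $B_{\rho,s}\Leftrightarrow B'_{\sigma,s}$ whenever $A_\rho(s,s)$. In the clauses for $\Sigma,\Pi,\forall,\exists$, the family at $s$ occurs only under a condition implying $A_\rho(s,s)$, so the two sides are equivalent. Quotients are treated in the same way, with two variables. Connectives are immediate, and $+$ and $\List$ follow from \eqref{cases} as before. For equality, valid $a=a'\in A$ and $b=b'\in A$ give
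\[
A_\rho(a_\rho,b_\rho)\Leftrightarrow A_\rho(a'_\sigma,b'_\sigma)\Leftrightarrow A'_\sigma(a'_\sigma,b'_\sigma).
\]

\medskip\noindent\textit{Introduction rules.}
For $\star$, pairs, injections and lists, the premises say exactly that the components are related; apply the $\beta$-rules for projections, or \eqref{cases}. For abstraction, let $b=b'\in B\;[x\in A]$ be valid. If $A_\rho(s,t)$, then $(\rho,s)\sim(\sigma,t)$, so $B_{\rho,s}(b_{\rho,s},b'_{\sigma,t})$. Up to $\beta$, this is what the clause for $\Pi$ requires. For quotients, $A_\rho(u,v)$ implies $(A/R)_\rho(u,v)$: indeed $R_{\rho,u,u}$ holds by reflexivity, and it is equivalent to $R_{\rho,u,v}$ because $R$ is valid. For $\Pone$, Lemma~\ref{neg} gives
\begin{equation}\label{pone}
\Pone_\rho([\varphi]_\rho,[\psi]_\sigma)\;\Leftrightarrow\;(\varphi_\rho\Leftrightarrow\psi_\sigma),
\end{equation}
and the right-hand side holds if $\varphi=\psi$ is valid.

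\medskip\noindent\textit{Elimination rules.}
Application is an instance of the clause for $\Pi$. For $\Nz$, the validity of the major premise gives $\bot$.

For lists, let $M$ be the motive, and let the following be valid: $p=p'\in\List(A)$, $c=c'\in M[\epsilon/z]$, and
\[
m=m'\in M[\cons(x,y)/z]\;\;[x\in\List(A),\,y\in A,\,w\in M[x/z]].
\]
Write $F(u):\equiv\El_{\List}(u,c_\rho,m_\rho)$ and $G(v):\equiv\El_{\List}(v,c'_\sigma,m'_\sigma)$. We prove
\[
(\forall v)\big(\List(A)_\rho(u,v)\Rightarrow M_{\rho,u}(F(u),G(v))\big)
\]
by induction on $u$ and cases on $v$. If the constructors differ, the hypothesis is false. If both lists are empty, we use the premise on $c$. If they are $\cons(l,s)$ and $\cons(k,t)$, then \eqref{cases} and the induction hypothesis give $(\rho,l,s,F(l))\sim(\sigma,k,t,G(k))$. The premise on $m$ then gives the claim, after one $\beta$-step on each side. We conclude by taking $u:\equiv p_\rho$ and $v:\equiv p'_\sigma$. For $\No$, $+$ and $\Sigma$ the argument is the same, without the recursive component.

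For quotients, let $p=p'\in A/R$, $m=m'\in M[[x]/z]\;[x\in A]$ and \eqref{resp} be valid. Put $u:\equiv p_\rho$ and $v:\equiv p'_\sigma$. Since $(A/R)_\rho(u,v)$, the environment $(\rho,u,v,\star)$ for the context of \eqref{resp} is related to itself. Hence $M_{\rho,u}(m_{\rho,u},m_{\rho,v})$. From $(\rho,v)\sim(\sigma,v)$ we get $M_{\rho,v}(m_{\rho,v},m'_{\sigma,v})$. As $M$ is valid over $A/R$, the PERs $M_{\rho,u}$ and $M_{\rho,v}$ are equivalent. So $M_{\rho,u}(m_{\rho,u},m'_{\sigma,v})$, as required.

\medskip\noindent\textit{Computation rules.}
In a $\beta$-rule $a=b\in A$, the judgement $a\in A$ is valid by the cases above, so $A_\rho(a_\rho,a_\sigma)$. The terms $a_\sigma$ and $b_\sigma$ are equal by the same $\beta$-rule of \LL, or are identical in the case of quotients. Hence $A_\rho(a_\rho,b_\sigma)$ by (L2). The $\eta$-rule for a function $f$ follows from the validity of $f$, since the clause for $\Pi$ mentions functions only through their values, and $((\lambda x)f_\rho(x))(s)=f_\rho(s)$.

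\medskip\noindent\textit{Extensional rules.}
In these rules both sides of each equation are valid by the premises and the cases above, so Lemma~\ref{diag} lets us work with a single $\rho\sim\rho$. Then $\true\in\Eq(A,a,b)$ and $a=b\in A$ both mean $A_\rho(a_\rho,b_\rho)$. Likewise, $[a]=[b]\in A/R$ and $\true\in R[a/x,b/y]$ both amount to $R_{\rho,a_\rho,b_\rho}$. The three judgements $\true\in\varphi\Leftrightarrow\psi$, $\varphi=\psi$ and $[\varphi]=[\psi]\in\Pone$ all amount to $\varphi_\rho\Leftrightarrow\psi_\rho$, the last one by \eqref{pone}. This validates \textsf{propext} and the two rules for equality in $\Pone$. The equation $U=[\Dc(U)]$ holds because $\Dc(U)_\rho$ is equivalent to $\Ho(U_\rho)$. The rules \textsf{prop-mono} and \textsf{prop-true} hold because the relation of a proposition ignores its arguments.

\medskip\noindent\textit{Logical rules.}
By Lemma~\ref{diag}, $\true\in\varphi$ means that $\varphi_\rho$ holds whenever $\rho\sim\rho$. An assumption $x\in A$ adds a component $s$ with $A_\rho(s,s)$. An assumption $w\in\psi$ adds the hypothesis $\psi_\rho$ and a component, for which we take $\star$. A valid term $a\in A$ satisfies $A_\rho(a_\rho,a_\rho)$. Thus the rules for connectives and quantifiers, and \textsf{LEM}, become rules of classical logic for negative formulas, with the quantifiers relativized to $A_\rho(s,s)$. They hold by Lemma~\ref{neg}.
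\end{proof}

\begin{corollary}[Equiconsistency]\label{equi}
The theories \mtt, \emtt\ and \emttc\ are equiconsistent.
\end{corollary}
\begin{proof}
If one of them is inconsistent, then \emttp\ derives $\true\in\bot$ in the empty context, by inclusion or by Proposition~\ref{rename}. Since $\bot^*\equiv\bot$, Theorem~\ref{validity} gives a closed proof of $\bot$ in \LL. As \LL\ is either level, both \mtt\ and \emtt\ are inconsistent, and hence so is \emttc.
\end{proof}

\begin{remark}
Canonical isomorphisms are unnecessary because of point 2 of Lemma~\ref{typing}: the conversion rule leaves the translation of a term unchanged. This relies on \mf\ having no universe of sets. The proof is effective, in that it turns each derivation in \emttp\ into a derivation in \LL.
\end{remark}

\section{The case of the Calculus of Constructions}\label{imp}

The subscript $\mathsf{imp}$ denotes the extension of a theory by the resizing rules, which make every collection a set and every proposition small. As in \cite{MS}, the theory \mtti\ also includes all congruence rules.

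Let \cc\ be the Calculus of Constructions \cite{CoC} extended with $\Nz$, $\No$, $\Sigma$, $+$ and $\List$. It has products of arbitrary types, a type $\mathsf{Prop}$ with a decoding $\T$, and codes $(\widehat\forall x\in A)c\in\mathsf{Prop}$ satisfying
\[
\T((\widehat\forall x\in A)c)=(\Pi x\in A)\T(c).
\]
The connectives, including $\bot$, have their impredicative definitions. The classical version \ccc\ adds a constant $\mathsf{lem}$ proving $(\widehat\forall x\in\mathsf{Prop})(x\vee\neg x)$.

\begin{proposition}\label{renameimp}
The theories \mtti\ and \ccc\ have interpretations into \emttpi\ which preserve inconsistency.
\end{proposition}
\begin{proof}
For \mtti\ use the renaming of Proposition~\ref{rename}. The added rules become rules of \emtti\ or instances of \textsf{prop-mono}.

In \ccc, call a type \emph{propositional} if it is of the form $\T(c)$ or is a product with propositional body. This property is invariant under substitution and under the rules for type equality. Send $\mathsf{Prop}$ to $\Pone$, $\T(c)$ to $\Dc(c)$, and $(\widehat\forall x\in A)c$ to $[(\forall x\in A)\Dc(c)]$. Send propositional products to $\forall$, and send their abstractions and applications, as well as $\mathsf{lem}$, to $\true$. Keep all other constructors. Propositional types become propositions, and the rules for their products follow from the rules for $\forall$, \textsf{prop-true} and \textsf{prop-mono}. The displayed equation follows from \textsf{propext}, and the typing of $\mathsf{lem}$ from \textsf{LEM}. A proof of the impredicative falsum yields $(\forall x\in\Pone)\Dc(x)$, hence $\Dc([\bot])$, hence $\bot$.
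\end{proof}

\begin{corollary}
The theories \cc, \ccc, \mtti, \emtti\ and \emttci\ are equiconsistent.
\end{corollary}
\begin{proof}
Let \LL\ be any of \cc, \mtti\ and \emtti. It satisfies (L1)--(L3), with every type counted as a set and every proposition as small. In \cc\ we take $\Omega:\equiv\mathsf{Prop}$, the propositions being the types $\T(c)$, with $\code{\T(c)}:\equiv c$. In Section~\ref{main}, the distinction between sizes matters only for Lemma~\ref{typing}, whose size conditions are now automatic. So Theorem~\ref{validity} holds for \emttpi\ and \LL, with the same proof.

If one of the five theories is inconsistent, then so is \emttpi, by inclusion or by Proposition~\ref{renameimp}. Hence all three choices of \LL\ are inconsistent, and so are their extensions \ccc\ and \emttci.
\end{proof}

\section{Conclusions}

We have obtained the equiconsistency of the two levels of \mf\ with its classical version, and the analogous result for the Calculus of Constructions with basic inductive types, from a single validity theorem. Equality reflection, quotients, propositional extensionality and excluded middle are removed together, and the target needs only the features (L1)--(L3). The application to Weyl's predicativism in \cite{MS} uses the interpretations of that paper only through their equiconsistency corollary, so it can be based on Corollary~\ref{equi} instead.

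Canonical isomorphisms do give information beyond equiconsistency. In particular, \cite{MS} uses them to show that propositional extensionality is conservative over \emtt\ for all propositions, and our translation does not give this. Nor does it address the extension to inductive and coinductive definitions asked for there.

\begin{thebibliography}{99}

\bibitem{CoC}
T.~Coquand and G.~Huet.
The calculus of constructions.
\emph{Information and Computation}, 76(2--3):95--120, 1988.

\bibitem{gandy}
R.~O. Gandy.
On the axiom of extensionality, Part~I.
\emph{Journal of Symbolic Logic}, 21(1):36--48, 1956.

\bibitem{hofmann}
M.~Hofmann.
A simple model for quotient types.
In \emph{Typed Lambda Calculi and Applications}, LNCS 902, pages 216--234. Springer, 1995.

\bibitem{JM}
B.~Jacobs and T.~Melham.
Translating dependent type theory into higher order logic.
In \emph{Typed Lambda Calculi and Applications}, LNCS 664, pages 209--229. Springer, 1993.

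\bibitem{m09}
M.~E. Maietti.
A minimalist two-level foundation for constructive mathematics.
\emph{Annals of Pure and Applied Logic}, 160(3):319--354, 2009.

\bibitem{MS}
M.~E. Maietti and P.~Sabelli.
Equiconsistency of the Minimalist Foundation with its classical version.
\emph{Annals of Pure and Applied Logic}, 176:103524, 2025. arXiv:2407.09940.

\bibitem{mtt}
M.~E. Maietti and G.~Sambin.
Toward a minimalist foundation for constructive mathematics.
In \emph{From Sets and Types to Topology and Analysis}, pages 91--114. Oxford University Press, 2005.

\bibitem{ML84}
P.~Martin-L\"of.
\emph{Intuitionistic Type Theory}.
Bibliopolis, 1984.

\bibitem{RR}
C.~Rothgang and F.~Rabe.
Subtyping in DHOL. Extended preprint, arXiv:2507.02855, 2025.

\bibitem{RRB}
C.~Rothgang, F.~Rabe and C.~Benzm\"uller.
Theorem proving in dependently-typed higher-order logic. Extended preprint, arXiv:2305.15382, 2023.

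\bibitem{sabelli}
P.~Sabelli.
\emph{Around the Minimalist Foundation: (Co)Induction and Equiconsistency}.
PhD thesis, University of Padua, academic year 2023/2024.

\bibitem{TvD}
A.~S. Troelstra and D.~van Dalen.
\emph{Constructivism in Mathematics}, volume~I.
North-Holland, 1988.

\end{thebibliography}

\end{document}
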